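\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{question}[theorem]{\bf Question}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}

\newenvironment{remark}[1][Remark.]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Points of large degree in intersecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
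Let $\cF$ be an intersecting family of $k$-dimensional subspaces of $\FF_q^n$, where $k\geq 2$ and $n\geq 2k+1$. A point is called high if it lies in more than $\binom{n-2}{k-2}_q$ members of $\cF$. Ma and Li showed that, for fixed $q$, large $k$ and $n>3k$, the maximum number of high points is $1+q+\cdots+q^k$, and asked for its value in general.

We determine this maximum for all $q$, $k$ and $n\geq 2k+1$. It equals $1+q+\cdots+q^k$ unless $(n,k)=(7,3)$, in which case it equals $1+q+\cdots+q^4$. Outside this exceptional case, every extremal family is contained in a Hilton--Milner family.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power, let $k\geq 2$ and $n\geq 2k+1$ be integers, and let $V=\FF_q^n$. Subspaces of dimension $1$, $2$ and $3$ are called \emph{points}, \emph{lines} and \emph{planes}, and a subspace of dimension $j$ is called a \emph{$j$-space}. We write $\binom{a}{b}_q$ for the number of $b$-spaces in $\FF_q^a$, and $[a]=(q^a-1)/(q-1)$ for the number of its points.

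Two subspaces \emph{meet} if their intersection is non-zero, and are \emph{disjoint} otherwise. A family of subspaces is \emph{intersecting} if any two of its members meet. Given an intersecting family $\cF$ of $k$-spaces of $V$, the \emph{degree} $\deg(X)$ of a subspace $X$ is the number of members of $\cF$ containing $X$.

The basic example is the \emph{star}, consisting of all the $k$-spaces through a point $o$. By the Erd\H{o}s--Ko--Rado theorem for vector spaces \cite{hsieh,franklwilson}, no intersecting family is larger. In the star, every point other than $o$ has degree $\binom{n-2}{k-2}_q$. We say that a point $P$ is \emph{high} for $\cF$ if
\[
    \deg(P)>\binom{n-2}{k-2}_q,
\]
and we denote by $h_q(n,k)$ the maximum number of high points of an intersecting family of $k$-spaces of $V$.

For an intersecting family of $k$-subsets of an $n$-set, Huang and Zhao \cite{huangzhao} proved that some element has degree at most $\binom{n-2}{k-2}$. The number of elements of larger degree was later studied by Frankl and Wang \cite{franklwang} and by Huang and Rao \cite{huangrao}. Frankl and Tokushige \cite{frankltokushige} proved the vector space version of the Huang--Zhao theorem, which says that $h_q(n,k)<[n]$.

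A lower bound comes from the Hilton--Milner families (see \cite{bbcfmps}). For a $(k+1)$-space $K$ and a point $o\subset K$, let $\cH(o,K)$ consist of all the $k$-spaces contained in $K$, together with all the $k$-spaces $X$ such that $o\subset X$ and $\dim(X\cap K)\geq 2$. This family is intersecting, and every point of $K$ is high for it. Ma and Li obtained the following:

\begin{theorem}[Ma, Li {\cite[Section 6]{mali}}]\label{thm:mali}
We have $[k+1]\leq h_q(n,k)\leq [k]^2-1$. Moreover, if $q$ is fixed, $k$ is sufficiently large and $n>3k$, then $h_q(n,k)=[k+1]$.
\end{theorem}

They then posed the following problem.

\begin{question}[Ma, Li {\cite[Question 6.1]{mali}}]\label{q:mali}
Determine $h_q(n,k)$ for $n\geq 2k+1$. Does $h_q(n,k)=[k+1]$ hold in this whole range, or at least for $n\geq 2k+M_q$, for some constant $M_q$?
\end{question}

We prove the following bound, which needs no assumption on the size of $q$ or $k$.

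\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $k\geq 2$ and $n\geq 2k+1$, and let $\cF$ be an intersecting family of $k$-spaces of $\FF_q^n$. If $(n,k)=(7,3)$, assume that the members of $\cF$ do not lie in a common $5$-space. Then $\cF$ has at most $[k+1]$ high points. If it has exactly $[k+1]$ high points, then $\cF\subset\cH(o,K)$ for some $o$ and $K$.
\end{theorem}

The planes of a $5$-space in $\FF_q^7$ do form an exception, for every $q$. We thus obtain a complete answer to Question \ref{q:mali}:

\begin{corollary}\label{cor:main}
For every prime power $q$ and all $k\geq 2$ and $n\geq 2k+1$,
\[
    h_q(n,k)=\begin{cases}
        [5] & \text{if } (n,k)=(7,3),\\
        [k+1] & \text{otherwise.}
    \end{cases}
\]
In particular, the smallest valid constant in Question \ref{q:mali} is $M_q=2$ for all $q$.
\end{corollary}

The proof has two parts. We first replace $\cF$ by a sequence of layers $\cW_k,\cW_{k-1},\ldots$ of subspaces of decreasing dimension. For this we adapt the peeling procedure of Kupavskii and Zakharov \cite{kupavskiizakharov}; see Ihringer and Kupavskii \cite{ihringerkupavskii} for related structural results on families of subspaces. Each layer is counted by a branching argument, which goes back to Erd\H{o}s and Lov\'asz \cite{erdoslovasz} and was used for subspaces in \cite{bbcfmps}.

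When $q$ is small and $n$ is close to $2k$, plain branching is too weak. The additional observation is that we can afford to discard all the points of one smallest member at every stage of the peeling. For the remaining points, the first branching step becomes cheaper. Together with a bound on transversal lines, this gives an estimate (Proposition \ref{prop:degree}) for the degree of every point outside a set of at most $[k+1]$ points.

In the second part we compare this estimate with $\binom{n-2}{k-2}_q$. Uniform bounds suffice, except when $q=2$, $n=2k+1$ and $k\in\{4,5,6\}$. These three cases are treated separately.

Section \ref{sec:prelims} collects the facts we need on $q$-binomial coefficients and maximal intersecting families, and Section \ref{sec:transversals} contains the bound on transversal lines. The layers are constructed in Section \ref{sec:layers}. The resulting estimate is evaluated in Sections \ref{sec:general} and \ref{sec:small}, and the proof is completed in Section \ref{sec:proof}. We end with two related problems.

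\section{Preliminaries}\label{sec:prelims}

\subsection{$q$-Binomial coefficients}

Throughout the paper we write
\[
    m=n-k\geq k+1,\qquad T_j=\binom{n-j}{k-j}_q \quad (0\leq j\leq k),\qquad T_{k+1}=0.
\]
Thus $T_j$ is the number of $k$-spaces containing a given $j$-space, and a point is high if its degree exceeds $T_2$. We will freely use the inequalities
\[
    [a]<\frac{q^a}{q-1},\qquad 2[a]<[a+1],\qquad \frac{[a]}{[b]}<q^{a-b}\quad (0\leq a<b).
\]
The last one gives, for $0\leq j\leq k$,
\begin{equation}\label{eq:ratio}
    \frac{T_{j+1}}{T_j}=\frac{[k-j]}{[n-j]}<q^{-m}.
\end{equation}

\begin{lemma}\label{lemma:sigma}
Let $X$ be a line, and let $A$ be a subspace of dimension at most $k$ disjoint from $X$. Then the number of $k$-spaces containing $X$ and meeting $A$ is at most
\[
    \sigma=T_2-q^{k(k-2)}\binom{n-k-2}{k-2}_q.
\]
\end{lemma}
\begin{proof}
Enlarging $A$, we may assume that $\dim(A)=k$. A $k$-space $C\supset X$ is disjoint from $A$ exactly when $C/X$ is disjoint from the $k$-space $(A+X)/X$ of $V/X$. It is well known that the number of $b$-spaces of $\FF_q^{N}$ disjoint from a given $a$-space is $q^{ab}\binom{N-a}{b}_q$. We apply this with $N=n-2$, $a=k$ and $b=k-2$.
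\end{proof}

\subsection{Maximal intersecting families}

A \emph{$j$-system} is an intersecting family of non-zero subspaces of $V$ of dimension at most $j$ that is maximal under inclusion. By maximality, a non-zero subspace of dimension at most $j$ belongs to a $j$-system if and only if it meets all of its members.

\begin{lemma}\label{lemma:2systems}
A $2$-system consists either of a point and all the lines through it, or of all the lines of a plane.
\end{lemma}
\begin{proof}
If the members have a common point, then this point belongs to the system, and we are in the first case. Otherwise all the members are lines. Take two of them, and a third one missing their common point. These three lines form a triangle, and a line meets all three exactly when it lies in their plane.
\end{proof}

We will often use the following \emph{branching} principle. Suppose that every member of some family meets a subspace $B$, and let $U$ be disjoint from $B$. Then every member containing $U$ contains one of the $[\dim(B)]$ subspaces $U+x$, where $x$ is a point of $B$. Each of these has dimension $\dim(U)+1$.

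\section{Transversal lines}\label{sec:transversals}

A line is a \emph{transversal} of a family of subspaces if it meets all of its members.

\begin{lemma}\label{lemma:transversals}
Let $j\geq 3$, and let $\cB$ be a non-empty intersecting family of $j$-spaces, with no common point, in a finite vector space over $\FF_q$. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
    \item Some $(j+1)$-space contains all the members and all the transversals of $\cB$.
    \item The number of transversals of $\cB$ is at most $[j-1]\left([j]+q^{j-1}\right)$. If $j=3$, it is also at most $[5]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since there is no common point, for any two members $B,B'$ there is a member not containing $B\cap B'$.

Suppose first that any two distinct members intersect in a $(j-1)$-space. Take members $B\neq B'$, and let $I=B\cap B'$ and $Z=B+B'$, so that $\dim(Z)=j+1$. A member $B''$ not containing $I$ is spanned by its distinct hyperplanes $B''\cap B$ and $B''\cap B'$, so it lies in $Z$. Fix such a $B''$. A member $C$ containing $I$ is spanned by $I$ and $C\cap B''$, so it lies in $Z$ as well. A transversal not contained in $Z$ would meet $Z$ in a single point, common to all the members. Hence (a) holds.

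Now suppose that there are members $B,B'$ with $\dim(B\cap B')\leq j-2$, and let $B''$ be a member not containing $B\cap B'$. For a point $x$, let $N(x)$ be the number of transversals through $x$. Some member misses $x$, so $N(x)\leq[j]$. Call $x$ \emph{rich} if $N(x)>[j-1]$.

If $x$ lies outside two distinct members $C,C'$, then all the transversals through $x$ lie in $(C+x)\cap(C'+x)$. If moreover $x$ is rich, this subspace must have dimension $j+1$, and therefore
\begin{equation}\label{eq:rich}
    \dim(C+C')=j+1 \quad\text{and}\quad x\subset C+C'.
\end{equation}

We claim that one of $B,B'$ contains at most $[j-1]$ rich points. If $\dim(B'+B'')=j+1$, then by \eqref{eq:rich} all the rich points lie in $B'+B''$, and
\[
    \dim\left(B\cap(B'+B'')\right)\leq\dim(B\cap B')+1\leq j-1.
\]
The case $\dim(B+B'')=j+1$ is symmetric. In the remaining case, the pairwise intersections of $B,B',B''$ all have dimension at most $j-2$. By \eqref{eq:rich}, every rich point then lies in $B'$ or in $B''$, so $B$ contains at most $2[j-2]<[j-1]$ rich points. This proves the claim.

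We may assume that the claim holds for $B$. The number of transversals is then at most
\begin{equation}\label{eq:sumN}
    \sum_{x\subset B}N(x)\leq [j-1][j]+\left([j]-[j-1]\right)[j-1]=[j-1]\left([j]+q^{j-1}\right).
\end{equation}

Finally, let $j=3$. Then $B\cap B'$ is a point, so $B,B',B''$ have no common point, and we may apply the argument above to the family $\{B,B',B''\}$. The plane $B$ contains a line meeting both $B'$ and $B''$. This transversal is counted $q+1$ times in \eqref{eq:sumN}. So the number of transversals is at most
\[
    (q+1)(2q^2+q+1)-q=[5]-q^2(q+1)(q-2)\leq [5].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $j\geq 3$, and let $\cG$ be a $j$-system all of whose members have dimension $j$.
\begin{enumerate}[label=(\alph*)]
    \item If $q=2$, then every $(j-2)$-space lies in at most $\frac34[j]^2$ members of $\cG$.
    \item If $j=3$ and some point lies in more than $[5]$ members of $\cG$, then all the members of $\cG$ lie in a common $5$-space.
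\end{enumerate}
\end{corollary}
\begin{proof}
Let $U$ be a $(j-2)$-space, and let
\[
    \cB=\{(B+U)/U:\, B\in\cG,\ B\cap U=\{0\}\}.
\]
This is an intersecting family of $j$-spaces of $V/U$, and it is non-empty since $U\notin\cG$. A common point of $\cB$ would give a $(j-1)$-space of $V$ meeting all the members of $\cG$. Such a space would belong to $\cG$, so $\cB$ has no common point. The members of $\cG$ containing $U$ give distinct transversals of $\cB$.

Part (b) now follows from Lemma \ref{lemma:transversals}. For part (a), let $q=2$ and $N=[j]\geq 7$. In the two cases of the lemma, the number of transversals is at most
\[
    \binom{j+1}{2}_2=\frac{N(2N+1)}{3}\qquad\text{or}\qquad \frac{(N-1)(3N+1)}{4},
\]
respectively. Both numbers are at most $\frac34N^2$.
\end{proof}

\section{The layers of an intersecting family}\label{sec:layers}

In Sections \ref{sec:layers}--\ref{sec:small} we assume that $k\geq 3$, that $\cG_k$ is a $k$-system containing no point, and that $\cF$ is the family of all $k$-spaces in $\cG_k$. Let $\tau\geq 2$ be the minimum dimension of a member of $\cG_k$, and let $D_j$ be the maximum degree of a $j$-space. Then $D_k=1$ and $D_j\leq T_j$ for $j\leq k+1$. A subspace of dimension less than $\tau$ is disjoint from some member of $\cG_k$, so branching gives
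\begin{equation}\label{eq:damping}
    D_j\leq[k]\,D_{j+1}\qquad\text{for } j<\tau.
\end{equation}

We construct a sequence $\cG_k,\cG_{k-1},\ldots,\cG_s$, where $\cG_j$ is a $j$-system. Given $\cG_j$, let $c_j$ be the minimum dimension of its members. If $j=2$ or $c_j=j$, we set $s=j$ and stop. Otherwise, let $\cG_j^-$ be the family of members of $\cG_j$ of dimension less than $j$. Choose a subspace of minimum dimension meeting all the members of $\cG_j^-$; its dimension is at most $c_j$. Let $\cG_{j-1}$ be a $(j-1)$-system containing this subspace and the family $\cG_j^-$.

By construction, $\tau=c_k\geq c_{k-1}\geq\cdots\geq c_s$, and for $j>s$,
\begin{equation}\label{eq:cover}
    c_{j-1}=\min\{\dim(X):\, X \text{ meets every member of } \cG_j^-\}.
\end{equation}
Note also that if some $\cG_j$ has a member of dimension at most $2$, then $s=2$ and this member belongs to all the later systems. By Lemma \ref{lemma:2systems}, there are three possibilities:
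\begin{itemize}
    \item The \emph{terminal case}: $s\geq 3$, and all the members of $\cG_s$ have dimension $s$.
    \item The \emph{planar case}: $s=2$, and $\cG_2$ consists of the lines of a plane $\pi$.
    \item The \emph{pointed case}: $s=2$, and $\cG_2$ consists of a point $o$ and the lines through it.
\end{itemize}

Let $J=\{j:\,\max\{s,3\}\leq j\leq k\}$. For $j\in J$, the \emph{layer} $\cW_j$ consists of the $j$-spaces in $\cG_j$ that contain no other member of $\cG_j$ and, in the pointed case, do not contain $o$.

\begin{lemma}\label{lemma:covering}
Every member of $\cF$ contains a member of some layer, or contains a line of $\pi$ (in the planar case), or contains $o$ (in the pointed case).
\end{lemma}
\begin{proof}
Let $j\in J$ and $X\in\cG_j\setminus\cW_j$. Then either we are in the pointed case and $o\subset X$, or $j>s$ and $X$ contains a member of $\cG_j^-\subset\cG_{j-1}$. Starting with a member of $\cF$ and applying this repeatedly, we reach a member of a layer, a subspace containing $o$, or a member of $\cG_2$.
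\end{proof}

For a subspace $U$, let $w_j(U)$ be the number of members of $\cW_j$ containing $U$. For $j\in J$, define
\[
    \theta_j=\begin{cases}
        [j-1]/[j] & \text{if } j>s \text{ and } c_{j-1}\geq 3,\\
        3/4 & \text{if } j=s\geq 4 \text{ and } q=2,\\
        1 & \text{otherwise.}
    \end{cases}
\]

\begin{lemma}\label{lemma:layer}
Let $j\in J$. Then $w_j(X)\leq\theta_j[j]^{j-2}$ for every line $X$, and $w_j(x)\leq\theta_j[j]^{j-1}$ for every point $x$.
\end{lemma}
\begin{proof}
Let $M_u$ be the maximum of $w_j$ on $u$-spaces, so $M_j\leq 1$. Let $U$ be a $u$-space, where $1\leq u<j$. If $U\in\cG_j$, then $w_j(U)=0$. Otherwise $U$ is disjoint from some member of $\cG_j$, and we may branch on it. Hence
\[
    M_u\leq[j]\,M_{u+1}\qquad\text{for } 1\leq u<j.
\]
In particular $M_u\leq [j]^{j-u}$, and it remains to bound $M_2$ when $\theta_j\neq 1$.

If $j>s$ and $c_{j-1}\geq3$, then by \eqref{eq:cover} every line is disjoint from a member of $\cG_j^-$. Branching on this member, we get $M_2\leq[j-1]M_3\leq[j-1][j]^{j-3}$. If $j=s\geq4$ and $q=2$, then Corollary \ref{cor:uniform}(a) gives $M_2\leq[j]^{j-4}M_{j-2}\leq\frac34[j]^{j-2}$.
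\end{proof}

Next, we choose the points to be discarded. For each $j\in J$ we fix a member $S_j\in\cG_j$. If $\tau\geq3$, we take any member of dimension $c_j$. If $\tau=2$, we fix a line $L\in\cG_k$ and take $S_j=L$ for all $j$. In both cases,
\begin{equation}\label{eq:dimS}
    \dim(S_j)\leq\min\{\tau,j-1\}\qquad\text{for } j>s.
\end{equation}
Let $g_j$ be the number of points of $S_j$, not counting $o$ in the pointed case. In that case, if $\dim(S_j)\leq2$, then $S_j\in\cG_2$ contains $o$, and so $g_j\leq q$.

Let $\Omega$ be the set consisting of
\begin{itemize}
    \item the points of the subspaces $S_j$, for $j\in J$;
    \item in the planar case, the points of $\pi$;
    \item in the pointed case, $o$ and the points of all the lines through $o$ that belong to $\cG_k$.
\end{itemize}

\begin{lemma}\label{lemma:omega}
We have $|\Omega|\leq[k+1]$. If equality holds, then we are in the pointed case, and $\cF\subset\cH(o,K)$ for some $K$.
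\end{lemma}
\begin{proof}
If $\tau\geq3$, then $\cG_k$ contains no lines. Using $2[a]<[a+1]$ repeatedly, we obtain
\[
    |\Omega|\leq[3]+\sum_{j=3}^k[j]<[k+1].
\]
Let $\tau=2$, so that $L\in\cG_2$. In the planar case $L\subset\pi$, and $|\Omega|=[3]<[k+1]$.

In the pointed case $o\subset L$, so $\Omega$ consists of the points of the lines of $\cG_k$ through $o$. Since $o\notin\cG_k$, there is some $A\in\cG_k$ not containing $o$. Each of these lines meets $A$, and hence lies in $K=A+o$. Thus $|\Omega|\leq[k+1]$.

If equality holds, then $\dim(K)=k+1$ and $\Omega$ is the set of points of $K$. In particular $K$ does not depend on the choice of $A$, so every member of $\cF$ not containing $o$ lies in $K$. A member of $\cF$ containing $o$ also meets $A$, so it contains a line of $K$. Therefore $\cF\subset\cH(o,K)$.
\end{proof}

We can now bound the degrees of all the remaining points. For $j\in J$, let
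\[
    E_j=[j]^{j-2}\left(D_j+[j]D_{j+1}\right).
\]

\begin{proposition}\label{prop:degree}
Every point $P\notin\Omega$ satisfies
\[
    \deg(P)\leq R+\sum_{j\in J}g_j\theta_jE_j,
\]
where
\[
    R=\begin{cases}
        0 & \text{in the terminal case,}\\
        [3]D_3 & \text{in the planar case,}\\
        \min\{\sigma,[k]D_3\} & \text{in the pointed case.}
    \end{cases}
\]
\end{proposition}
\begin{proof}
We count the members of $\cF$ through $P$ according to Lemma \ref{lemma:covering}.

Let $j\in J$. Every member of $\cW_j$ contains one of the $g_j$ counted points $x$ of $S_j$. Since $P\not\subset S_j$, each $P+x$ is a line. So, by Lemma \ref{lemma:layer},
\[
    w_j(P)\leq g_j\theta_j[j]^{j-2}\qquad\text{and}\qquad |\cW_j|\leq g_j\theta_j[j]^{j-1}.
\]
For $X\in\cW_j$, the number of members of $\cF$ containing both $X$ and $P$ is at most $D_j$ if $P\subset X$, and at most $D_{j+1}$ otherwise. Hence $\cW_j$ accounts for at most $g_j\theta_jE_j$ members through $P$.

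In the planar case $P\not\subset\pi$, so each of the $[3]$ lines of $\pi$ spans a plane with $P$. These lines account for at most $[3]D_3$ members.

In the pointed case, $P+o$ is a line that does not belong to $\cG_k$, so it is disjoint from some $A\in\cG_k$. Then $\deg(P+o)\leq\sigma$ by Lemma \ref{lemma:sigma}, and $\deg(P+o)\leq[k]D_3$ by branching on $A$.
\end{proof}

\section{Evaluation of the degree bound}\label{sec:general}

We begin with $k=3$, where the exceptional family appears.

\begin{proposition}\label{prop:k3}
Let $k=3$. If $n=7$, assume that the members of $\cF$ do not lie in a common $5$-space. Then every high point belongs to $\Omega$.
\end{proposition}
\begin{proof}
Here $T_2=[n-2]\geq[5]$ and $D_3=1$. If $\tau=2$, then $g_3\leq q+1$ and $E_3=[3]$. By Proposition \ref{prop:degree}, every point $P\notin\Omega$ satisfies
\[
    \deg(P)\leq(q+2)[3]=[5]-(q^4-2q^2-2q-1)<[5].
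\]
If $\tau=3$, then $\cF=\cG_3=\cW_3$. For $n=7$ there are no high points, by Corollary \ref{cor:uniform}(b). For $n\geq8$, Lemma \ref{lemma:layer} shows that every point has degree at most $[3]^2<[6]\leq T_2$.
\end{proof}

From now on let $k\geq4$. Put
\[
    a_j=\frac{[j]E_j}{T_2}\quad(j\in J),\qquad r=\frac{[k]D_3}{T_2}.
\]
In all cases $R\leq rT_2$. By \eqref{eq:dimS}, we have $g_j<[j]/q$ for $j>s$. In the terminal case we also have $\theta_j<1/q$ for $j>s$, because $c_{j-1}\geq c_s\geq3$. So, for $P\notin\Omega$, Proposition \ref{prop:degree} implies
\begin{align}
    \frac{\deg(P)}{T_2}&\leq r+\sum_{j=3}^k\frac{g_j}{[j]}a_j\leq r+\frac1q\sum_{j=3}^ka_j && \text{if } s=2,\label{eq:boundA}\\
    \frac{\deg(P)}{T_2}&\leq\theta_sa_s+\frac1{q^2}\sum_{j=s+1}^ka_j && \text{if } s\geq3.\label{eq:boundB}
\end{align}

\begin{lemma}\label{lemma:estimates}
Let $\tau'=\max\{\tau,3\}$ and $\alpha_j=q^{2-(m-j-1)(j-2)}(q-1)^{1-j}$. Then
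\[
    r\leq\left(\frac{q^{k-m}}{q-1}\right)^{\tau'-2},\qquad a_k=\frac{[k]^{k-1}}{T_2}\leq\left(1-\frac1q\right)\alpha_k,
\]
and for all $j\in J$ with $j<k$,
\[
    a_j\leq[j]^{j-1}q^{-m(j-2)}\left(1+[j]q^{-m}\right)\leq\alpha_j\left(1+[j]q^{-m}\right).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:damping} we have $D_3\leq[k]^{\tau'-3}T_{\tau'}$, so \eqref{eq:ratio} gives $r\leq([k]q^{-m})^{\tau'-2}$.

The bound for $j<k$ follows from $D_i\leq T_i$, from \eqref{eq:ratio}, and from the identity $j(j-1)-m(j-2)=2-(m-j-1)(j-2)$.

Finally, since $T_{k-1}=[m+1]$,
\[
    a_k=[k]^{k-2}\cdot\frac{[k]}{[m+1]}\cdot\frac{T_{k-1}}{T_2}
    \leq\frac{q^{k(k-2)}}{(q-1)^{k-2}}\cdot q^{k-m-1}\cdot q^{-m(k-3)}=\left(1-\frac1q\right)\alpha_k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:general}
Let $k\geq4$, and assume that $q\geq3$, or $n\geq2k+2$, or $k\geq7$. Then every high point belongs to $\Omega$.
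\end{proposition}
\begin{proof}
Let $P\notin\Omega$. We use Lemma \ref{lemma:estimates} to show that $\deg(P)/T_2<1$.

\medskip\noindent\emph{Case 1: $q\geq3$.}
We have $r\leq1/6$ and $a_k\leq q(q-1)^{2-k}\leq3/4$. For $j<k$ we have $m-j-1\geq1$ and $[j]q^{-m}\leq1/18$, so
\[
    a_j\leq\frac{19}{18}\,q^{4-j}(q-1)^{1-j}\leq0.8\cdot6^{3-j}.
\]
Hence every $a_j$ is at most $0.8$, and their sum is at most $0.96+0.75=1.71$. The bounds \eqref{eq:boundA} and \eqref{eq:boundB} are therefore at most $1/6+1.71/3<1$ and $0.8+1.71/9<1$, respectively.

\medskip\noindent\emph{Case 2: $q=2$ and $m\geq k+2$.}
We have $r\leq1/4$ and $a_k\leq2^{3-k}\leq1/2$. Moreover,
\begin{equation}\label{eq:a3}
    a_3\leq49\cdot2^{-m}\left(1+7\cdot2^{-m}\right),
\end{equation}
which is at most $0.85$ for $m\geq6$, and at most $0.41$ for $m\geq7$. For $4\leq j<k$ we have $a_j\leq\frac98\cdot4^{3-j}$. These terms add up to at most $3/8$, and they occur only if $k\geq5$, when $m\geq 7$.

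So every $a_j$ is at most $0.85$, and their sum is at most $1.35$. The bound \eqref{eq:boundA} is at most $0.25+1.35/2<1$. The bound \eqref{eq:boundB} is at most $a_s+(1.35-a_s)/4\leq0.975$.

\medskip\noindent\emph{Case 3: $q=2$, $m=k+1$ and $k\geq7$.}
We have $T_2=\prod_{i=1}^{k-2}[k+1+i]/[i]$, and so
\[
    a_k=[k]\prod_{i=1}^{k-2}\frac{[i][k]}{[k+1+i]}\leq4\prod_{i=1}^{k-2}\left(1-2^{-i}\right)\leq1.24.
\]
Since $T_{k-1}=[k+2]$,
\[
    a_{k-1}\leq a_k\left(\frac{[k-1]}{[k]}\right)^{k-2}\frac{[k+2]+[k-1]}{[k]}\leq1.24\cdot2^{-5}\cdot4.6\leq0.18.
\]
The inequality \eqref{eq:a3} holds here too, and gives $a_3\leq0.2$. For $4\leq j\leq k-2$ we have $(k-j)(j-2)\geq2(k-4)$, so these $a_j$ add up to at most $\frac92(k-5)4^{4-k}\leq0.15$. Altogether,
\[
    \sum_{j\in J,\ j<k}a_j\leq0.53.
\]
If $s=k$, then \eqref{eq:boundB} is at most $\frac34\cdot1.24<1$. If $3\leq s<k$, it is at most $0.53+1.24/4<1$.

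If $s=2$, then $3\leq\tau'\leq k-1$, and $g_k/[k]\leq2^{\tau'-k}$ by \eqref{eq:dimS}. The first inequality in \eqref{eq:boundA} gives
\[
    \frac{\deg(P)}{T_2}\leq2^{2-\tau'}+0.265+1.24\cdot2^{\tau'-k}.
\]
The right-hand side is convex in $\tau'$. It is at most $0.85$ at $\tau'=3$, and at most $0.95$ at $\tau'=k-1$.
\end{proof}

\section{Three cases over $\FF_2$}\label{sec:small}

In this section $q=2$ and $n=2k+1$, where $k\in\{4,5,6\}$. The relevant values are
\[
\begin{array}{c|rrrrr}
    k & T_2 & T_3 & T_4 & T_5 & T_6\\ \hline
    4 & 2667 & 63 & 1 & & \\
    5 & 788035 & 10795 & 127 & 1 & \\
    6 & 866251507 & 6347715 & 43435 & 255 & 1
\end{array}
\]
In addition, $\sigma=875$ for $k=4$, and $\sigma=296515$ for $k=5$.

\begin{proposition}\label{prop:small}
If $(k,\tau)\neq(4,3)$, then every high point belongs to $\Omega$.
\end{proposition}
\begin{proof}
Let $P\notin\Omega$. If $\tau=k$, then $s=k$, and Proposition \ref{prop:degree} gives $\deg(P)\leq\frac34[k]^{k-1}$. For $k=4,5,6$, the number $[k]^{k-1}$ equals $3375$, $923521$ and $992436543$, so $\deg(P)<T_2$. We may therefore assume that $\tau<k$. Below we use Proposition \ref{prop:degree} together with \eqref{eq:dimS}.

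\medskip\noindent\emph{Case 1: $k=4$.}
Here $\tau=2$, $E_3\leq490$ and $E_4=225$. In the planar case,
\[
    \deg(P)\leq7\cdot63+3\cdot(490+225)=2586.
\]
In the pointed case, $\deg(P)\leq875+2\cdot(490+225)=2305$. Both bounds are less than $T_2$.

\medskip\noindent\emph{Case 2: $k=5$ and $\tau\leq3$.}
We have $E_3\leq81788$, $E_4\leq31950$ and $E_5=29791$. If $c_4\geq3$, then $\theta_5E_5=14415$.

If $s=3$, then $c_3=c_4=3$ and $\theta_4=7/15$, so
\[
    \deg(P)\leq7\cdot(81788+14910+14415)=777791<T_2.
\]
If $s=2$, then, comparing the planar and pointed cases,
\[
    R+g_3E_3\leq\max\{7\cdot10795+3\cdot81788,\ 296515+2\cdot81788\}=460091.
\]
Comparing the cases $c_4=3$ and $c_4\leq2$, we get
\[
    g_4E_4+g_5\theta_5E_5\leq\max\{7\cdot31950+7\cdot14415,\ 3\cdot31950+7\cdot29791\}=324555.
\]
Hence $\deg(P)\leq784646<T_2$.

\medskip\noindent\emph{Case 3: $k=5$ and $\tau=4$.}
The bounds on $E_4$ and $\theta_5E_5$ from Case 2 still hold. If $s=4$, then
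\[
    \deg(P)\leq15\cdot(31950+14415)=695475<T_2.
\]
Let $s\leq3$, so that $c_4\leq3$. By \eqref{eq:damping}, $D_3\leq31\cdot127=3937$, and so $E_3\leq33782$. Comparing the cases $s=3$ and $s=2$, we get
\[
    R+g_3E_3\leq\max\{7\cdot33782,\ 31\cdot3937+3\cdot33782\}=236474.
\]
Comparing the cases $c_4=3$ and $c_4\leq2$, we get
\[
    g_4E_4+g_5\theta_5E_5\leq\max\{7\cdot31950+15\cdot14415,\ 3\cdot31950+15\cdot29791\}=542715.
\]
Hence $\deg(P)\leq779189<T_2$.

\medskip\noindent\emph{Case 4: $k=6$.}
Write $e_j=E_j/T_2$. From the table,
\[
    e_3\leq0.054,\quad e_4\leq0.013,\quad e_5\leq0.010,\quad e_6\leq0.019,\quad r\leq0.47.
\]
If $3\leq s\leq5$, then $a_s=[s]e_s\leq0.378$, and \eqref{eq:boundB} is at most
\[
    0.378+\tfrac14(0.195+0.31+1.197)<1.
\]
Let $s=2$. By Lemma \ref{lemma:estimates}, $r\leq2^{2-\tau}$ for $\tau\geq4$. If $\tau=5$, then \eqref{eq:damping} also gives $D_4\leq63\cdot255$ and $D_3\leq63^2\cdot255$, so $e_3\leq0.01$. Therefore
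\[
    \frac{\deg(P)}{T_2}\leq\begin{cases}
        0.47+3e_3+7e_4+7e_5+7e_6\leq0.926 & \text{if } \tau\leq3,\\
        0.25+3e_3+7e_4+15e_5+15e_6\leq0.938 & \text{if } \tau=4,\\
        0.125+3e_3+7e_4+15e_5+31e_6\leq0.985 & \text{if } \tau=5.
    \end{cases}
\]
In each case, $P$ is not high.
\end{proof}

In the last remaining case we count the planes of $\cG_4$ directly.

\begin{proposition}\label{prop:k4}
If $k=4$ and $\tau=3$, then $\cF$ has at most $23$ high points.
\end{proposition}
\begin{proof}
Let $\cP=\cG_4^-$ be the family of planes in $\cG_4$. In this proof, a transversal means a transversal of $\cP$. Every line is disjoint from some member of $\cG_4$, and this member can be taken in $\cP$ unless the line is a transversal. By branching, a transversal lies in at most $15$ members of $\cP$, and any other line lies in at most $7$.

Let $S\in\cP$, and let $P$ be a point outside $S$. Let $t$ be the number of transversals through $P$, and let $w$ be the number of members of $\cP$ through $P$. The transversals through $P$ are among the $7$ lines joining $P$ to $S$. Branch first on $S$, and then once more from each of these $7$ lines. We obtain at most $15t+7(7-t)$ planes through $P$, such that every member of $\cF$ through $P$ contains one of them. A plane in $\cP$ has degree at most $63$. Any other plane is disjoint from a member of $\cG_4$, so it has degree at most $15$. Hence
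\begin{equation}\label{eq:direct}
    \deg(P)\leq15(49+8t)+48w=735+120t+48w.
\end{equation}
Recall that $T_2=2667$. We distinguish three cases, using \eqref{eq:cover}.

\medskip\noindent\emph{Case 1: $c_3=1$.}
The members of $\cP$ have a common point $x$. Fix $S\in\cP$, and let $P\not\subset S$. The members of $\cP$ through $P$ contain the line $P+x$, so $w\leq15$. Since $t\leq7$, \eqref{eq:direct} gives $\deg(P)\leq2295$. So there are at most $7$ high points.

\medskip\noindent\emph{Case 2: $c_3=2$.}
Let $X$ be a transversal. Since $\cP$ has no common point, we can choose $S\in\cP$ not containing $X$, and another member $S'\in\cP$. Note that $\dim(S+X)=4$. Let $Z=S+S'$ if this subspace has dimension $4$, and let $Z=S'$ otherwise. The subspaces $S+X$ and $Z$ contain together at most $15+8=23$ points. Let $P$ be a point outside both.

The transversals through $P$ are the lines joining $P$ to the points of the subspace
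\[
    S\cap\bigcap_{B\in\cP,\ P\not\subset B}(B+P).
\]
If this subspace were $S$, then $S+S'=S'+P$ would be a $4$-space containing $P$, contrary to the choice of $P$. So $t\leq3$.

Every member of $\cP$ through $P$ contains one of the three lines joining $P$ to $X$. If two of these lines were transversals, then $S\cap(P+X)$ would be a line different from $X$, and $P$ would lie in $S+X$. So at most one of them is a transversal, and $w\leq15+7+7=29$. By \eqref{eq:direct}, $\deg(P)\leq2487$.

\medskip\noindent\emph{Case 3: $c_3=3$.}
Every point $P$ lies outside some member of $\cP$, and $t=0$. Since $\cP\subset\cG_3$, Corollary \ref{cor:uniform}(a) gives $w\leq36$. By \eqref{eq:direct}, $\deg(P)\leq2463$. So there are no high points.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $\cF$ to a $k$-system $\cG_k$. Enlarging $\cF$ preserves its high points, and also the assumption made for $(n,k)=(7,3)$. So we may assume that $\cF$ consists of all the $k$-spaces in $\cG_k$.

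If $\cG_k$ contains a point $o$, then every point $P\neq o$ has degree $\deg(P+o)\leq T_2$, so there is at most one high point. Assume that $\cG_k$ contains no point.

If $k=2$, then by Lemma \ref{lemma:2systems} the family $\cF$ consists of the lines of a plane $K$. It equals $\cH(o,K)$ for any point $o\subset K$, and it has $[3]$ high points.

Let $k\geq3$. If $(q,n,k,\tau)=(2,9,4,3)$, then by Proposition \ref{prop:k4} there are at most $23<[5]$ high points. Otherwise, Propositions \ref{prop:k3}, \ref{prop:general} and \ref{prop:small} show that all the high points belong to $\Omega$. Both statements now follow from Lemma \ref{lemma:omega}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $P\neq o$ be a point of a $(k+1)$-space $K\supset o$. The family $\cH(o,K)$ contains all the $T_2$ $k$-spaces through the line $P+o$. It also contains a hyperplane of $K$ through $P$ that misses $o$, and one through $o$ that misses $P$. So all the points of $K$ are high, and $h_q(n,k)\geq[k+1]$. For $(n,k)\neq(7,3)$, Theorem \ref{thm:main} gives the reverse inequality.

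Let $(n,k)=(7,3)$. By Theorem \ref{thm:main}, a family with more than $[4]$ high points lies in a $5$-space, so $h_q(7,3)\leq[5]$. Conversely, any two planes of a $5$-space meet, and each point of the $5$-space lies in
\[
    \binom42_q=[5]+q^2>[5]=T_2
\]
of them. Hence $h_q(7,3)=[5]$.
\end{proof}

\section{Concluding remarks}

The assumption $n\geq2k+1$ is necessary. If $n=2k$, the $k$-spaces of a hyperplane form an intersecting family in which each of the $[2k-1]$ points of the hyperplane has degree $\binom{2k-2}{k-1}_q>\binom{2k-2}{k-2}_q$. We have not determined the maximum number of high points in this case.

One may also replace points by $d$-spaces, for $2\leq d<k$, and ask how many of them can have degree larger than $\binom{n-d-1}{k-d-1}_q$. The layers of Section \ref{sec:layers} do not depend on $d$, so they may be useful here as well. However, the set $\Omega$ would have to be replaced by a family of $d$-spaces whose size grows with $n$.

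\end{document}
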